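\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\mathrm{Re}\,}

\begin{document}

\title{Off-site trimer superfluid of hardcore and softcore bosons in one dimension:\\ atom gap, exact phase boundary and critical correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bose-Hubbard chain with off-site trimer tunneling is studied analytically for every maximum occupation number $m$. Earlier simulations found an off-site trimer superfluid in the softcore model but not in the hardcore model. For small $J/U$ we prove that both models have a region of nonzero density, next to the Mott insulator, in which atoms and pairs are gapped uniformly in the system size and have exponentially decaying correlations. For $m\ge3$ the gap is obtained at all densities, along an infinite sequence of sizes. As $J/U\to0$, the Mott boundary is exactly $\mu_p-\mu=2mJ\sqrt{1+4m^2}$, and the density rises from it by a square-root law. When the thermodynamic limit is followed by the dilute limit, the trimer correlation converges to that of impenetrable bosons, which decays as $r^{-1/2}$ with a known amplitude. A softcore constraint is therefore not needed for this phase.
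\end{abstract}
\maketitle

\section{Introduction}

Cold atoms in optical lattices can form superfluids of composite objects while single atoms remain gapped. Examples are the on-site trimer superfluid \cite{onsite} and the counterflow superfluid of two species. The latter was predicted in Ref.~\cite{kuklov}, analyzed in one dimension by Luttinger liquid theory and simulations \cite{hu}, and recently observed \cite{zheng}. It is usually stabilized by an on-site repulsion between the species.

Binding can also come from tunneling alone. Valiente, Petrosyan and Saenz showed that an atom and a bound pair form an off-site trimer by exchanging places \cite{vps}. Fan, Scott and Zhang studied a many-body Bose-Hubbard (BH) model with this exchange by the density matrix renormalization group (DMRG) \cite{fsz}. On chains of up to $48$ sites they found an off-site trimer superfluid (OTSF) for softcore bosons, and none for hardcore bosons.

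Two questions remain. Can the properties of the OTSF phase be established for arbitrarily long chains? Does the hardcore constraint really forbid it?

The closest well-studied system is the pair-hopping chain of Penson and Kolb \cite{pk}. Its single-particle gap is supported by renormalization group arguments and DMRG \cite{am,sa}. Worldline proofs of a gap are available for Mott insulators \cite{alssy,ffu}, and the energy of a dilute gas of elementary bosons is known rigorously \cite{ars}. The present model has further difficulties. The composites remain mobile, their tunneling is only twice the atom hopping, and the signs of the three tunneling amplitudes are frustrated.

Here we prove that atoms are gapped at nonzero density, in both the hardcore and softcore models, with the couplings of Ref.~\cite{fsz} and small $J/U$. We also determine the transition from the Mott insulator (MI) and the trimer correlation near it.

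Section~\ref{sec:model} defines the model. Section~\ref{sec:method} introduces the observables and three lemmas. Section~\ref{sec:result} states the results and then proves them, and Sec.~\ref{sec:con} discusses their scope.

\section{The Hamiltonian model}
\label{sec:model}

We take the Hamiltonian of Ref.~\cite{fsz} on an open chain of $L$ sites,
\be
\begin{aligned}
H={}&-\sum_i\big(Ja_i^\dagger a_{i+1}+J_p\,p_i^\dagger p_{i+1}+Wp_ia_i^\dagger p_{i+1}^\dagger a_{i+1}+{\rm H.c.}\big)+V\sum_in_i^pn_{i+1}^a\\
&+\sum_i\Big[\frac U2n_i^a(n_i^a-1)+\frac U2n_i^p(n_i^p-1)-\mu n_i^a-\mu_pn_i^p\Big],
\end{aligned}
\label{H}
\ee
with $J,U>0$, $W=2J$, $J_p=-2J^2/U$ and $V=-7J^2/2U$. The operators $a_i$ and $p_i$ annihilate an atom and a pair, and $n_i^a,n_i^p\le m$. The hardcore model has $m=1$, and the softcore model of Ref.~\cite{fsz} has $m=2$. That work fixed $\mu_p=U-2J_p$. We leave $\mu_p$ free, since it only selects the conserved number of pairs.

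We measure energies in units of $mJ$ and put
\be
\eps=J/U,\quad w=2m,\quad \sinh\kappa_0=w,\quad \lambda_0=2\cosh\kappa_0,\quad Z=\tanh\kappa_0,
\ee
\be
e_+=U(m-1)-\mu,\qquad e_-=\mu_p-U(m-1),\qquad \delta=\lambda_0-e_+-e_-.
\ee
The energies $e_\pm$ stay in bounded ranges. The letters $c,C$ denote positive constants depending only on $m$.

Let $n_i^A=n_i^a-m+1$ count excess atoms and $n_i^h=m-n_i^p$ count missing pairs, or holes. After dropping a constant, the on-site energy is
\be
e_+n^A+e_-n^h+\tfrac U2\big[n^A(n^A-1)+n^h(n^h-1)\big].
\ee
Four states $(n^a,n^p)$ are \emph{low}:
\be
|0\rangle=(m-1,m),\quad|+\rangle=(m,m),\quad|-\rangle=(m-1,m-1),\quad|b\rangle=(m,m-1).
\ee
All other states are \emph{high}, with energy at least $U-C$. The hardcore model has no high states. Up to $O(\eps)$ per bond, the restriction of $H$ to low states is
\be
H_0=-\sum_i\big(A_i^\dagger A_{i+1}+w\,b_i^\dagger b_{i+1}+{\rm H.c.}\big)+e_+N_A+e_-N_h .
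\ee
Here $A_i$ annihilates a hardcore excess atom, and $b_i=|0\rangle\langle b|_i$ is the low part of $p_i^\dagger a_i/m$.

Given any state, let $\pi_i$ be the probability that site $i$ is high. Let $\omega$ be the state obtained by resetting all high sites to $|0\rangle$. The reset changes a bond energy by at most $C(\sqrt{\pi_i}+\sqrt{\pi_{i+1}})$. For small $\eps$ this gives
\be
\langle H\rangle\ge\omega(H_0)+\frac U2\sum_i\pi_i-C\eps L.
\label{reset}
\ee

Write $H_\ell$ for Eq.~(\ref{H}) on $\ell$ sites and $E(\ell)$ for its lowest energy over all particle numbers. Products of states with definite particle numbers, together with $V<0$, give
\be
E(\ell+\ell')\le E(\ell)+E(\ell'),\qquad E(\ell+1)\le E(\ell)\le0.
\label{sub}
\ee

\section{Methods and order parameters}
\label{sec:method}

We use the densities $\rho_a,\rho_p$ and the correlations
\be
C_a(r)=\langle a_i^\dagger a_{i+r}\rangle,\quad C_p(r)=\langle p_i^\dagger p_{i+r}\rangle,\quad C_{ap}(r)=\langle p_i^\dagger a_ia_{i+r}^\dagger p_{i+r}\rangle,
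\ee
averaged over $i$. Reference~\cite{fsz} identifies the OTSF phase by exponential decay of $C_a(r)$ together with algebraic decay of $C_{ap}(r)$. We also need the imbalance
\be
q_i=n_i^a+n_i^p-(2m-1),\qquad Q=\sum_iq_i.
\ee
The total $Q$ is conserved, and each $q_i$ is changed only by the $J$ and $J_p$ terms. Note that $q_i\le1$. Sites with $q_i\ge0$ are low, and sites with $q_i\le-2$ are high.

\subsection{Stability of the composites}

Completing the square in the exchange term gives, with $n_i^b=b_i^\dagger b_i$,
\be
H_0=F+w\sum_i(b_i-b_{i+1})^\dagger(b_i-b_{i+1})+w(n_1^b+n_L^b)-\delta N_h,
\label{sos}
\ee
\be
F=-\sum_i(A_i^\dagger A_{i+1}+{\rm H.c.})-2w\sum_in_i^An_i^h+e_+N_A+(\lambda_0-e_+)N_h.
\ee
The operator $F$ is a Falicov-Kimball Hamiltonian. For a fixed set $Y$ of $N$ holes, the Jordan-Wigner transformation makes the atoms free fermions with one-particle energy $e_+-T_Y$, where
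\be
(T_Yf)(x)=f(x+1)+f(x-1)+2w\,1_Y(x)f(x).
\ee
We regard states of the chain as states on $\mathbb Z$. The potential has rank $N$, and $T_Y>2w-2\ge2$ on functions supported in $Y$. Hence $T_Y$ has exactly $N$ levels above $2$. We write them as $\lambda_j=2\cosh\kappa_j>2w-2$, with $\kappa_1\ge\dots\ge\kappa_N>0$. Let $n_j$ be their occupations, $N'$ the number of atoms in all other modes, and $N_{\rm ex}=N'+\sum_j(1-n_j)$.

At weak coupling such a system forms molecules \cite{guj}. The next lemma excludes this for $w=2m$. Its proof refines the monotonicity argument of Hundertmark, Lieb and Thomas \cite{hlt}, adapted to lattices in Ref.~\cite{hs}.

\begin{lemma}\label{L1}
If $2.6\le e_+\le2.7$, then
\be
F\ge c\Big(N_{\rm ex}+\sum_{y\ne y'\in Y}e^{-2\kappa_0|y-y'|}\Big).
\ee
\end{lemma}

\noindent\emph{Proof.} Let $t_1(\kappa)\ge\dots\ge t_N(\kappa)$ be the eigenvalues of $\Lambda(\kappa)=[e^{-\kappa|y-y'|}]_{y,y'\in Y}$. The free resolvent is $e^{-\kappa|x-y|}/(2\sinh\kappa)$, so the Birman-Schwinger principle gives $t_j(\kappa_j)=\sinh\kappa_j/w$.

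By Fourier transformation, $\Lambda(s)\ge\tau:=\tanh(s/2)$. Thus $\Lambda(s)=\tau+(1-\tau)D$, where $D\ge0$ has unit diagonal. Writing $\circ$ for the entrywise product,
\be
\Lambda(\kappa+s)-1=(1-\tau)\,[\Lambda(\kappa)-1]\circ D.
\ee
Entrywise multiplication by $D$ is positive, unital and trace preserving. It therefore cannot increase the sum of the $j$ largest eigenvalues. Since $1-\tau\le e^{-s/2}$, the nonnegative functions
\be
s_j(\kappa)=e^{\kappa/2}\sum_{i\le j}[t_i(\kappa)-1]
\ee
are nonincreasing. Also $s_0=s_N=0$. Consequently
\be
\sum_je^{\kappa_j/2}[t_j(\kappa_j)-1]=\sum_{j<N}[s_j(\kappa_j)-s_j(\kappa_{j+1})]\le0.
\ee
In other words, $\sum_j\theta(\kappa_j)\le0$ for $\theta(\kappa)=2Ze^{(\kappa-\kappa_0)/2}(\sinh\kappa-w)$. It follows that
\be
F\ge\sum_j[\lambda_0-\lambda_j+\theta(\kappa_j)]n_j+\sum_j[\lambda_0-e_++\theta(\kappa_j)](1-n_j)+(e_+-2)N'.
\ee

The first bracket equals
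\be
2e^{\kappa_j/2}(\sinh\kappa_j-w)[\psi(\kappa_0)-\psi(\kappa_j)],\qquad\psi(\kappa)=e^{-\kappa/2}\tanh\frac{\kappa+\kappa_0}2.
\ee
For $\kappa>0$ we have $(\ln\psi)'=-\frac12+1/\sinh(\kappa+\kappa_0)<0$, because $w\ge2$. As the $\kappa_j$ are bounded, this bracket is at least $c(\kappa_j-\kappa_0)^2$.

The second bracket exceeds the first by $\lambda_j-e_+$, which is more than $3$ when $m\ge2$. For $m=1$ the function $\theta$ is increasing, $\theta(0)>-1.74$, and $\lambda_0-e_+>1.77$. In all cases, therefore,
\be
F\ge c\Big[N_{\rm ex}+\sum_j(\kappa_j-\kappa_0)^2\Big].
\ee
Finally, $|t_j(\kappa_0)-1|\le C|\kappa_j-\kappa_0|$. For $\kappa_j\ge\kappa_0/2$ this holds because $\Lambda(\kappa)$ is Lipschitz in norm there, uniformly in $Y$. Otherwise it follows from $\|\Lambda(\kappa_0)\|\le C$. The identity $\sum_j[t_j(\kappa_0)-1]^2=\sum_{y\ne y'}e^{-2\kappa_0|y-y'|}$ completes the proof. \hfill$\square$

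\subsection{Energy of a segment}

An unpaired particle cuts a pair-hopping chain into segments \cite{sa}. Near $\delta=0$, an attraction at the ends of a segment gains almost no energy.

\begin{lemma}\label{L2}
Let $2.6\le e_+\le2.7$ and $H'_\ell=H_\ell-2n_1^b-2n_\ell^b$. Then $H'_\ell\ge E(\ell)-o(1)$ as $\zeta=|\delta|+\eps\to0$, uniformly in $\ell$.
\end{lemma}

\noindent\emph{Proof.} Equations~(\ref{reset}) and (\ref{sos}), with $w\ge2$, give
\be
\langle H'_\ell\rangle+C\zeta\ell\ge\omega(F)+\frac U2\sum_i\pi_i\ge0.
\label{pos}
\ee
Let $\mathcal N$ count the sites not in $|0\rangle$. At most $\ell/R+1$ holes have no other hole within distance $R$, and $N_A\le N_h+N_{\rm ex}$. Lemma~\ref{L1} then yields, for every $R$,
\be
\langle\mathcal N\rangle\le2\ell/R+2+C_R\big(\langle H'_\ell\rangle+C\zeta\ell\big).
\label{count}
\ee

Put $M=\lceil\zeta^{-1/2}\rceil$. For $\ell\le2M$ the claim follows from Eq.~(\ref{pos}) and $E(\ell)\le0$. For $\ell>2M$, take a ground state of $H'_\ell$. Replacing its first $M$ sites by $|0\rangle$ cannot lower the energy, so $\langle H'_M\rangle\le C$ on those sites. By Eq.~(\ref{count}), some site $i\le M$ is in $|0\rangle$ with probability $1-o(1)$. The same holds for some $i'>\ell-M$.

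By the Cauchy-Schwarz inequality, the terms touching $i$ or $i'$ contribute at least $-o(1)$. The two outer pieces contribute at least $-C\zeta M$. The middle piece contributes at least $E(i'-i-1)\ge E(\ell)$. \hfill$\square$

\subsection{Marking one worldline}

As in Refs.~\cite{alssy,ffu}, a state with $Q\ne0$ must contain a defect worldline that crosses all imaginary times. We mark this one line and sum everything else back into an operator. No positivity of the weights is required.

Represent $q_i$ by $|q_i|$ \emph{tokens} with the sign of $q_i$, arranged in a row on site $i$. A $J$ or $J_p$ term moves a token across a bond, creates two opposite tokens on the bond, or annihilates two. We always use the places in each row nearest to the bond. Expand $e^{-sH}$ in the $J$ and $J_p$ terms. In each history the tokens trace disjoint curves in the space-time strip. A curve that returns to the initial time joins opposite tokens. Hence $Q$ is the sum of the initial signs of the curves that cross the strip.

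Mark one crossing curve. At a given time it passes through tokens $z_1,\dots,z_n$, listed in order along the curve. Here $n$ is odd and the signs alternate. The pairs $(z_1,z_2),(z_3,z_4),\dots$ are joined through the future, and we call them \emph{upper arcs}. The pairs $(z_2,z_3),(z_4,z_5),\dots$ are \emph{lower arcs}. Two \emph{legs} connect $z_1$ to the initial time and $z_n$ to the final time. An alternating list of odd length is \emph{admissible} if these arcs and legs can be drawn without crossings.

Consider the space whose orthonormal basis consists of occupation states together with an admissible list. Define $\tilde H$ on it by the matrix elements of $H$ and the following rules.
\begin{enumerate}
\item Terms that conserve all $q_i$ keep the list. A moving token keeps its place in the list, or stays unmarked.
\item Two created tokens are either both unmarked, or inserted into an upper arc or the upper leg as a new lower arc. All admissible choices are summed.
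\item Two tokens may annihilate only if both are unmarked or they form an upper arc. In the latter case they are deleted from the list.
\end{enumerate}

Histories of $\tilde H$ that begin and end with $n=1$ correspond one-to-one to histories of $H$ with one marked crossing curve. Indeed, induction backward in time shows that each upper arc is joined through the future. Induction forward shows that each lower arc is joined through the past. The marked tokens thus form a single curve, and this curve determines the lists. Conversely, every crossing curve obeys the rules. Therefore
\be
Qe^{-sH}=B'e^{-s\tilde H}B.
\label{mark}
\ee
Here $B$ marks one token in every possible way, with its sign as coefficient. The map $B'$ erases the mark if $n=1$ and gives zero otherwise.

The length $d\ge1$ of an arc is the distance between its two sites. In the spirit of Combes and Thomas \cite{ct}, we conjugate by a weight:
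\be
\Gamma=\prod_{\rm lower\ arcs}d\Big/\prod_{\rm upper\ arcs}d,\qquad\hat H=\Gamma\tilde H\Gamma^{-1},\qquad\Rea\hat H=\tfrac12(\hat H+\hat H^\dagger).
\ee

\begin{lemma}\label{L3}
If $\Rea\hat H\ge E_*$, every eigenstate of $H$ with $Q\ne0$ has energy at least $E_*$.
\end{lemma}

\noindent\emph{Proof.} Since $\Gamma=1$ for $n=1$, Eq.~(\ref{mark}) also holds with $\hat H$. Use $\|e^{-s\hat H}\|\le e^{-sE_*}$ and let $s\to\infty$ at fixed $L$. \hfill$\square$

\section{Results}
\label{sec:result}

\subsection{Phase diagram of the hardcore and softcore models}

\begin{theorem}\label{T1}
For every $m\ge1$ there are $\eps_0,\delta_0>0$ with the following property. If $\eps\le\eps_0$, all states with $Q\ne0$ have energy at least $E(L)+\Delta$ in each of these cases:
\begin{enumerate}
\item[(a)] $2.6\le e_+\le2.7$ and $|\delta|\le\delta_0$. This holds for every $L$, with $\Delta=0.15\,mJ$.
\item[(b)] $e_+=e_-=e$ with $|e|\le\lambda_0$, and either $m\ge3$, or $m=2$ and $|e|\ge3.7$. This holds for infinitely many $L$, with $\Delta=mJ$.
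\end{enumerate}
In these cases every ground state has $\rho_a+\rho_p=2m-1$ and
\be
|C_a(r)|+|C_p(r)|\le Ce^{-r/\xi},
\ee
with $\xi$ independent of $L$.
\end{theorem}

The line in (b) runs from MI($\rho_a=m-1,\rho_p=m$) to MI($\rho_a=m,\rho_p=m-1$). For $m\ge3$ the gap thus persists through the whole region between them.

Let $g(x)$ be the one-body density matrix of impenetrable bosons on a line, normalized to $g(0)=1$, at $x=\pi\times\text{density}\times\text{distance}$ \cite{lenard}. It is known \cite{vt,jmms} that
\be
g(x)\sim g_\infty x^{-1/2}\quad(x\to\infty),\qquad g_\infty=0.92418\ldots
\ee

\begin{theorem}\label{T2}
Let $m\ge1$, $2.6\le e_+\le2.7$ and $\rho=m-\rho_p$. Take any ground states, and let $L\to\infty$ along a subsequence on which the spatial averages converge. For $-\delta_0\le\delta<0$, we have $\rho\le C\eps/|\delta|$. If instead $\delta\downarrow0$ with $\eps=o(\delta^{3/2})$, then
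\be
\rho=\frac1\pi\sqrt{\frac\delta{wZ}}\,[1+o(1)],
\label{eos}
\ee
and for every fixed $X$,
\be
\sup_{1\le r\le X/\rho}\left|\frac{C_{ap}(r)}{m^2Z\rho}-g(\pi\rho r)\right|\longrightarrow0.
\label{tg}
\ee
\end{theorem}

As $J/U\to0$, the MI phase therefore ends in a continuous transition at
\be
\mu_p-\mu=2mJ\sqrt{1+4m^2}.
\ee
Just beyond it, $C_a$ and $C_p$ decay exponentially. The limiting form of $C_{ap}$ has the algebraic tail $m^2Zg_\infty\sqrt{\rho/(\pi r)}$. Table~\ref{t1} lists the values for the two models of Ref.~\cite{fsz}.

\begin{table}[h]
\caption{The transition from the MI phase to the OTSF phase as $J/U\to0$.}
\begin{tabular}{c|c|c|c}
\hline\hline
 & MI $(\rho_a,\rho_p)$ & boundary $\mu_p-\mu$ & amplitude $m^2Z$\\ \hline
hardcore, $m=1$ & $(0,1)$ & $2\sqrt5\,J$ & $2/\sqrt5$\\
softcore, $m=2$ & $(1,2)$ & $4\sqrt{17}\,J$ & $16/\sqrt{17}$\\
\hline\hline
\end{tabular}
\label{t1}
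\end{table}

The choice $\mu_p=U-2J_p$ hides the hardcore OTSF phase. For $m=1$, the pair hopping is at least $-2|J_p|N_h$, the exchange is at least $-2WN_h$, and holes can only raise the $V$ term. Each hole then costs at least $\mu_p-2|J_p|-2W=U-4J$. For $J<U/4$ this forces $\rho_p=1$ and $C_{ap}(r)=0$ for $r\ge1$, whatever the value of $\mu$.

\subsection{Detailed analysis of the atom gap}

We prove Theorem~\ref{T1} by bounding $\Rea\hat H$ from below.

\subsubsection{Decomposition}

For a fixed list, the terms of $\hat H$ that involve no marked site, before or after acting, are exactly the Hamiltonians $H_\ell$ of the segments between marked sites. There are at most $n+1$ segments. A low marked site has on-site energy $e_\pm$.

The \emph{main moves} are the $J$ terms that move, create or annihilate marked tokens with both sites low before and after. Their matrix element in $\tilde H$ is $-1$. On a bond they act as
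\be
(+,0)\leftrightarrow(0,+),\qquad(-,b)\leftrightarrow(b,-),\qquad(b,0)\leftrightarrow(-,+),
\label{moves}
\ee
or as the mirror images. We bound each main move below by a diagonal operator, whose negative we call its \emph{cost}.

\emph{Hopping.} A hop changes at most two arc lengths, by factors $e^x$ and $e^y$ in $\Gamma$. Its matrix element in $\Rea\hat H$ is $-\cosh(x+y)$. The cost in each of the two states is therefore
\be
\cosh(x+y)\le1+\sinh^2x+\sinh^2y.
\label{hop}
\ee
A change $d\leftrightarrow d+1$ contributes the excess $\eta_d=[(2d+1)/(2d(d+1))]^2$. We put $\eta_0=0$.

\emph{Creation and annihilation.} A creation replaces an upper arc of length $d$ by two of lengths $u,v$. Its weight is $G=d/(uv)$, or $G=1/u$ if it occurs on the leg. An annihilation, read backward, does the same to a lower arc or leg, with the same weight. For any $\beta>0$, amplitudes $\Psi,\Psi'$ satisfy
\be
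G|\Psi'||\Psi|\le\beta|\Psi'|^2+\frac{G^2}{4\beta}|\Psi|^2.
\ee
We assign $\beta$ to the state with the longer list. This happens at most once per arc of length one, and only when both of its sites are low. We assign $G^2/4\beta$ to the state with the shorter list.

Arcs cannot cross. An insertion between the ends of an arc therefore has $u+v=d-1$. An insertion outside produces lengths $u$ and $u+d+1$, with at most one choice for each $u$ and each side. A leg also has at most one insertion for each $u$ and each side.

Call an insertion \emph{adjacent} if it attaches a new arc of length one to an existing $+$ token. By Eq.~(\ref{moves}), it requires the neighbor of that token to be in $|b\rangle$. It has $G\le3$. For an arc of length $d$, the sums of $G^2$ over the other inner and outer insertions are at most
\be
I_d=\sum_{u=2}^{d-2}\frac{d^2}{u^2(d-1-u)^2},\qquad O_d=\Big(\frac{\pi^2}3-1\Big)\Big(\frac d{d+2}\Big)^2.
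\ee
We have $I_d=0$ for $d\le3$, $I_4=4$, $I_5=625/144$ and $I_6=17/4$. For $l=d-1\ge6$, partial fractions and $\sum_{u<l}u^{-2}\le\pi^2/6-1/l$ give
\be
I_d\le\Big(1+\frac1l\Big)^2\Big[\frac{\pi^2}3-1+\frac4l\sum_{u=2}^{l-1}\frac1u\Big]<4.3,
\ee
since the middle expression decreases in $l$. Thus $I_d<4.35$ for all $d$.

\emph{Remaining terms.} Every other term involving a marked site is either $O(\eps)$, or has a high marked site in its initial or final state. For a creation or annihilation, that high site occurs in the state with the longer list. The sum of $G^2$ is bounded for each arc and leg, since $d\le u+v+1$. Apply the same quadratic inequality, with $\beta=1$ for the $O(\eps)$ terms and with a small multiple of $U$ on the high state otherwise. The total cost is at most $C\eps n$, plus $U/2$ for each high marked site. The on-site energy of such a site covers this $U/2$, as well as any fixed amount per token. We may therefore credit $e_\pm$ to every marked token, with an overall error $C\eps n$.

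\subsubsection{Near the Mott boundary}

For case (a), take $\beta=3/2$ and distribute the costs as follows.

Each side of a marked $+$ token receives $1+2n^b$, where $n^b$ refers to the neighboring site. If that neighbor is $|0\rangle$, this covers the $1$ in Eq.~(\ref{hop}). If it is $|b\rangle$, there is no hop. It then covers the at most two adjacent insertions, which cost at most $2\times9/6=3$. If the neighbor is the other end of an arc, the unused $1$ goes toward $\beta$.

Each side of a low marked $-$ token receives $2n^b$. This covers its hop unless $\Gamma$ changes by a factor $4$, since the next largest factor is $3$. The exceptional hop costs $17/8$ and shortens an arc of length two. We assign the extra $1/8$ to that arc.

Everything else is assigned to arcs and legs. Each arc has one $+$ end, so its cost is at most
\be
\tau_d=\eta_{d-1}+\eta_d+\frac{I_d+O_d}6+\frac12\,1_{d=1}+\frac18\,1_{d=2}.
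\ee
Table~\ref{t2} shows that $\tau_d\le1.2$. The two legs together cost at most $\frac23(\frac{\pi^2}6-1)<0.43$ if $z_1$ is positive, and $\pi^2/9<1.1$ if it is negative.

\begin{table}[h]
\caption{Upper bounds on the cost of an arc of length $d$.}
\begin{tabular}{c|ccccc}
\hline\hline
$d$ & ~~1~~ & ~~2~~ & ~~3~~ & ~~4~~ & ~~$\ge5$~~\\ \hline
$\tau_d$, case (a) & 1.11 & 0.96 & 0.40 & 0.98 & 1.20\\
$\tau'_d$, case (b) & 1.67 & 1.56 & 1.54 & 1.51 & 1.51\\
\hline\hline
\end{tabular}
\label{t2}
\end{table}

The terms $2n^b$ lower each segment Hamiltonian to no less than $H'_\ell$. By Lemma~\ref{L2} and Eq.~(\ref{sub}), the segments contribute at least $E(L)-(n+1)o(1)$. With $n=2k+1$ we obtain
\be
\Rea\hat H-E(L)\ge\min(e_+-2.43,\ e_--1.1)+k(\lambda_0-\delta-4.4)-(n+1)o(1).
\ee
The minimum is at least $0.17$, and $\lambda_0\ge2\sqrt5>4.47$. For small $|\delta|$ and $\eps$, the right side exceeds $0.15$ for every $k$. Lemma~\ref{L3} proves the gap in case (a).

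\subsubsection{Softcore model at general density}

For case (b), take $\beta=5/2$ and give each side of every marked token the cost $1$. An arc of length one now has two unused sides. Assign all insertions and all hopping excesses to the arcs and legs. The inner sum becomes $I'_d=I_d+d^2/(d-2)^2\le9$ for $d\ge3$, and it vanishes for $d\le2$. An arc costs at most
\be
\tau'_d=2(\eta_{d-1}+\eta_d)+\frac1{10}\Big[I'_d+\frac{\pi^2}3\Big(\frac d{d+2}\Big)^2\Big]+\frac12\,1_{d=1}\le1.67.
\ee
The legs together cost at most $\pi^2/15<0.66$.

Free-fermion trial states built from $|0\rangle$ and $|b\rangle$ give $\limsup E(L)/L\le-P$, where
\be
P=\int_{-\pi}^\pi\frac{dk}{2\pi}(2w\cos k-2e)_+,\qquad e+P=\int_{-\pi}^\pi\frac{dk}{2\pi}|w\cos k-e|\ge\max\Big(|e|,\frac{2w}\pi\Big)\ge3.7.
\ee
Put $P'=P-0.01$. Then $E(L)+P'L\to-\infty$, so this sequence reaches a new minimum infinitely often. For each such $L$,
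\be
E(L-j)\ge E(L)+P'j\qquad(0\le j\le L).
\ee
By Eq.~(\ref{sub}), each marked site then brings an additional energy $P'$. For small $\eps$,
\be
\Rea\hat H-E(L)\ge n(e+P'-2-C\eps)-1.67(n-1)-0.66\ge1,
\ee
which proves the gap in case (b).

\subsubsection{Exponential decay}

Every ground state $\Psi$ has $Q=0$. The vectors $a_j\Psi$ and $a_i^\dagger\Psi$ have $Q=\mp1$, so they lie above the gap. This is all that the clustering argument of Refs.~\cite{hk,ns} needs. For $r=|i-j|$ and $f(t)=\langle[a_i^\dagger(t),a_j]\rangle$, the spectral decomposition gives
\be
\langle a_i^\dagger a_j\rangle=\frac{\rm i}{2\pi}\int\frac{e^{-t^2/r}f(t)}{t+{\rm i}0}\,dt+O(e^{-\Delta^2r/4}).
\ee
The Lieb-Robinson bound states that $|f(t)|\le Ce^{-r}(e^{v|t|}-1)$, with $v$ independent of $L$. Use it for $|t|\le r/2v$, and use the Gaussian factor elsewhere. Both parts are exponentially small in $r$. The same argument applies to $p_i$. \hfill$\square$

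\subsection{Detailed analysis of the trimer correlation}

We now prove Theorem~\ref{T2}. For $\delta<0$, Eq.~(\ref{sos}) and Lemma~\ref{L1} give $H_0\ge|\delta|N_h$. Equation~(\ref{reset}) and $E(L)\le0$ then give $\rho\le C\eps/|\delta|$.

For $\delta>0$, define $k_0$ by $wZk_0^2=\delta$. From here on, expectations are spatial averages with $L\to\infty$, and $o(\cdot)$ refers to $\delta\to0$.

\subsubsection{Energy}

A single hole at $y$ binds an atom in the orbital $\sqrt Ze^{-\kappa_0|x-y|}$, with eigenvalue $\lambda_0$. Let $\phi_y$ be this orbital restricted to the window $|x-y|\le R$ and normalized.

For a trial state, place holes at density $k_0/\pi$ with separations larger than $2R$, and dress each with $\phi_y$. Give their positions the ground-state wave function of hard rods. In Eq.~(\ref{sos}), $F$ contributes $O(e^{-2\kappa_0R})$ per hole. The gradient term is $w\phi_y(y)^2$ times the kinetic energy of free fermions on a chain shortened by $2R$ per hole. With $R\simeq\delta^{-1/4}$, the energy per site is
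\be
\int_{-k_0}^{k_0}\frac{dk}{2\pi}(wZk^2-\delta)+o(k_0^3).
\label{upper}
\ee

Let $\omega$ be the reset ground state. By Eq.~(\ref{reset}), $\omega(H_0)/L$ is at most the expression (\ref{upper}), and the density of high sites is $O(\eps^2)$. Hence $C_{ap}(r)=m^2\omega(b_0b_r^\dagger)+O(\eps)$, and we may identify $\rho$ with $\omega(n^h)$. Comparing Eqs.~(\ref{sos}) and (\ref{upper}) gives
\be
\rho\ge ck_0,\qquad\omega(F)/L\le\delta\rho.
\ee

\subsubsection{Removing the dressing}

Now choose $R\to\infty$ so slowly that $\delta e^{4\kappa_0R}\to0$. Call a hole isolated if no other hole lies within $2R$. By Lemma~\ref{L1}, both $N_{\rm ex}$ and the number of non-isolated holes have density $o(\rho)$.

For isolated $y$, the orbitals $\phi_y$ are orthonormal and $\|(T_Y-\lambda_0)\phi_y\|=o(1)$. They therefore lie within $o(1)$ of the span of the $N$ bound levels. The mean number of empty $\phi_y$ is then at most $2\omega(N_{\rm ex})+o(\rho L)$. Since $N_A\le N_h+N_{\rm ex}$, all other orbitals together hold $o(\rho L)$ atoms. Apart from a density $o(\rho)$ of exceptions, each hole is thus isolated and has exactly one atom in its window, in the orbital $\phi_y$.

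Let $\mathcal U$ be a unitary that preserves the hole positions and acts separately on the window of each isolated hole. In each window it maps the state with one atom in $\phi_y$ to the state with one atom at $y$. Let $\omega'$ be the transformed state and $X_y=\mathcal Ub_y\mathcal U^\dagger-\sqrt Zb_y$.

The bounded operator $X_y$ vanishes unless there is a hole at $y$. If that hole is isolated and the only atom in its window sits at $y$, then $X_y$ acts as $[\phi_y(y)-\sqrt Z]b_y$. Here we use that removing an isolated hole does not change which other holes are isolated. It follows that $\omega'(X_y^\dagger X_y)=o(\rho)$. Therefore
\be
\omega(b_0^\dagger Sb_r)=Z\,\omega'(b_0^\dagger Sb_r)+o(\rho),
\label{undress}
\ee
uniformly in $r$ and in functions $S$ of the hole positions with $|S|\le1$.

Apply to each site of $\omega'$ the channel with Kraus operators
\be
|{\downarrow}\rangle\langle0|+|{\uparrow}\rangle\langle b|,\qquad|{\downarrow}\rangle\langle+|,\qquad|{\uparrow}\rangle\langle-|.
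\ee
The result is a state $\nu$ of a spin-$\frac12$ chain, in which $\sigma^-$ corresponds to $b$ and $\sigma^+\sigma^-$ to $n^h$. Its Jordan-Wigner fermions $c_j$ have a momentum distribution with $0\le n(k)\le1$ and $\int n(k)\,dk/2\pi=\rho$.

\subsubsection{The Fermi sea}

Put $\tilde c_i=b_i\prod_{j<i}(1-2n_j^h)$ and $\|O\|_\omega^2=\omega(O^\dagger O)$. The triangle inequality and Eq.~(\ref{undress}) give
\be
r^2\|b_0-b_1\|_\omega^2=r^2\|\tilde c_0-\tilde c_1\|_\omega^2\ge\|\tilde c_0-\tilde c_r\|_\omega^2=Z\int\frac{dk}{2\pi}(2-2\cos kr)\,n(k)+o(\rho).
\ee
Sum over $1\le r\le M$, and define
\be
D_M(k)=\sum_{r\le M}(2-2\cos kr)\Big/\sum_{r\le M}r^2.
\ee
Choose $M$ with $Mk_0\to0$ so slowly that the resulting error $o(\rho)/M^2$ is $o(\rho\delta)$. Equation~(\ref{sos}) then yields
\be
\frac{\omega(H_0)}L\ge\int_{-\pi}^\pi\frac{dk}{2\pi}\,[wZD_M(k)-\delta']\,n(k),\qquad\delta'=\delta[1+o(1)].
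\label{lower}
\ee

We have $D_M(k)=k^2[1+O(k^2M^2)]$ and $D_M(k)\ge c\min(k^2,M^{-2})$. The minimum of the right side over $0\le n\le1$ therefore agrees with Eq.~(\ref{upper}) up to $o(k_0^3)$. For fixed small $s>0$, the bracket has modulus at least $csk_0^2$ wherever $||k|-k_0|>sk_0$. Writing $\chi$ for the indicator function of $|k|<k_0$, we conclude that
\be
\int|n(k)-\chi(k)|\,dk=o(k_0).
\label{step}
\ee
This proves Eq.~(\ref{eos}).

\subsubsection{The correlation function}

We have $\sigma_0^+\sigma_r^-=c_0^\dagger Sc_r$, where $S$ is now the fermion parity of the sites $1,\dots,r-1$. We show that Eq.~(\ref{step}) fixes its expectation up to $o(k_0)$, uniformly for $r\le X/k_0$. Fix $\gamma>0$ and an integer $K$.

First, replace $c_r$ by its average $\bar c_r$ over the $M'=\lceil\gamma/k_0\rceil$ sites starting at $r$. Replace $c_0$ by its average $\bar c_0$ over the $M'$ sites ending at $0$. Since
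\be
\|c_j-\bar c_j\|_\nu^2\le\int\frac{dk}{2\pi}\min(4,k^2M'^2)\,n(k)\le C\gamma^2k_0+o(k_0),
\ee
the expectation changes by $O(\gamma k_0)+o(k_0)$.

Second, split the sites $1,\dots,r-1$ into at most $K$ blocks of length at most $r/K+1$. Let $S_K$ be the parity of the modes that are constant on each block. Let $N_\perp$ count the fermions in the other modes of these sites. The same momentum estimate gives $\nu(N_\perp)\le CX^3/K^2+o(1)$. The operator $\bar c_0^\dagger\bar c_r$ has norm at most $1/M'$ and commutes with $S$, $S_K$ and $N_\perp$. Replacing $S$ by $S_K$ thus changes the expectation by at most $2\nu(N_\perp)/M'$.

Third, $M'\bar c_0^\dagger S_K\bar c_r$ is a fixed polynomial in at most $K+2$ normalized modes $c(f)$ and their adjoints. Each $f$ is supported on $O(1/k_0)$ sites, so $|\hat f(k)|^2=O(1/k_0)$. Equation~(\ref{step}) gives
\be
\|c((1-\chi)f)\|_\nu^2+\|c^\dagger(\chi f)\|_\nu^2=o(1).
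\ee
Normal order the polynomial with respect to the Fermi sea $\nu_F$, whose momentum distribution is $\chi$. Every nonconstant term has one of these operators on the right, or its adjoint on the left. Its expectation is therefore $o(1)$. The constant term is the value in $\nu_F$.

The first two estimates also hold in $\nu_F$. Letting $\delta\to0$, then $K\to\infty$, and then $\gamma\to0$, we obtain
\be
\nu(\sigma_0^+\sigma_r^-)=\nu_F(\sigma_0^+\sigma_r^-)+o(k_0).
\ee
Finally, expand $S=\prod_j(1-2c_j^\dagger c_j)$ in $\nu_F$ and apply Wick's theorem. The term of order $l$ is a sum of determinants of the kernel $\sin(k_0j)/\pi j$. By Gram's inequality it is at most $(k_0/\pi)(2X/\pi)^l/l!$ in modulus. These sums are Riemann sums for the terms of Lenard's series for $(k_0/\pi)g(k_0r)$ \cite{lenard}, so the convergence is uniform. Equation~(\ref{undress}) with $S=1$ now gives Eq.~(\ref{tg}). \hfill$\square$

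\section{Discussion and conclusion}
\label{sec:con}

We have studied the BH chain with off-site trimer tunneling without finite-size extrapolation. At small $J/U$, the exchange term alone opens a gap for atoms and pairs at nonzero density, for hardcore as well as softcore bosons. In the limit $J/U\to0$ we obtained the Mott boundary, the onset of the density, and the full scaling form of the trimer correlation.

The results have definite limits. The constants $\eps_0$ and $\delta_0$ are independent of $L$, but we have not evaluated them. The gap and the exponential decay are proved at fixed density. The algebraic law is proved in the scaling limit of Theorem~\ref{T2}, on distances up to any fixed multiple of $1/\rho$. Luttinger liquid theory predicts that a power law continues to $r\to\infty$ at fixed density, and we do not prove this.

Our parameter windows do not contain the line $\mu_p=U-2J_p$, and we make no numerical comparison with the boundaries plotted in Ref.~\cite{fsz}. Those boundaries appear to use different conventions. On that line, with $m=2$, Eq.~(\ref{H}) gives the state $\sum_ia_i^\dagger p_i|{\rm MI}(0,2)\rangle$ the energy $-\mu-8J-3J^2/U$ relative to MI$(0,2)$. At $J/U=0.23$ this is already negative for $\mu/U\gtrsim-2.0$, whereas the reported boundary is near $-0.8$.

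The states found here are also the ground states at their own particle numbers, so the chemical potentials play no role in an experiment with fixed numbers. For hardcore bosons, the OTSF phase should be sought at $\rho_a+\rho_p=1$ with small $\rho_a$.

\begin{thebibliography}{99}
\bibitem{onsite} \emph{Trimer superfluid induced by photoassociation on the state-dependent optical lattice}, arXiv:1405.0966.
\bibitem{kuklov} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. {\bf 90}, 100401 (2003).
\bibitem{hu} A. Hu, L. Mathey, I. Danshita, E. Tiesinga, C. J. Williams and C. W. Clark, Phys. Rev. A {\bf 80}, 023619 (2009).
\bibitem{zheng} Y.-G. Zheng \emph{et al.}, Nat. Phys. {\bf 21}, 208 (2025).
\bibitem{vps} M. Valiente, D. Petrosyan and A. Saenz, Phys. Rev. A {\bf 81}, 011601(R) (2010); D. Petrosyan and M. Valiente, arXiv:1002.2778.
\bibitem{fsz} E.-N. Fan, T. C. Scott and W.-Z. Zhang, \emph{Off-site trimer superfluid on a one-dimensional optical lattice}, arXiv:1612.09046.
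\bibitem{pk} K. A. Penson and M. Kolb, Phys. Rev. B {\bf 33}, 1663 (1986).
\bibitem{am} I. Affleck and J. B. Marston, J. Phys. C {\bf 21}, 2511 (1988).
\bibitem{sa} A. E. Sikkema and I. Affleck, Phys. Rev. B {\bf 52}, 10207 (1995).
\bibitem{alssy} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{ffu} R. Fern\'andez, J. Fr\"ohlich and D. Ueltschi, Commun. Math. Phys. {\bf 266}, 777 (2006).
\bibitem{ars} J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.
\bibitem{guj} C. Gruber, D. Ueltschi and J. Jedrzejewski, J. Stat. Phys. {\bf 76}, 125 (1994).
\bibitem{hlt} D. Hundertmark, E. H. Lieb and L. E. Thomas, Adv. Theor. Math. Phys. {\bf 2}, 719 (1998).
\bibitem{hs} D. Hundertmark and B. Simon, J. Approx. Theory {\bf 118}, 106 (2002).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
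\bibitem{lenard} A. Lenard, J. Math. Phys. {\bf 5}, 930 (1964); {\bf 7}, 1268 (1966).
\bibitem{vt} H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. {\bf 42}, 3 (1979).
\bibitem{jmms} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Physica D {\bf 1}, 80 (1980); see also T. Claeys and I. Krasovsky, Duke Math. J. {\bf 164}, 2897 (2015).
\bibitem{hk} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781 (2006).
\bibitem{ns} B. Nachtergaele and R. Sims, Commun. Math. Phys. {\bf 265}, 119 (2006).
\end{thebibliography}

\end{document}
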